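\documentclass[aps,prl,onecolumn,10pt]{revtex4-2}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{How many atoms survive the eightfold way?\\ The size of the dark state in SU($N$) cold gases with two-body losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-body losses drive an SU($N$)-symmetric Fermi gas towards generalized Dicke states. For $N=2$ spin conservation fixes how many atoms remain, but for $N\geq3$ it does not. We determine this number for slow losses, by proving that the Young diagram of the gas performs a random walk with explicit rates. The reduction holds on a weakly interacting ring and, in the presence of any spin-independent dephasing, on every connected lattice and at every interaction strength. Out of $M\gg1$ atoms with spin fractions $p_1\geq\dots\geq p_N$, a fraction $p_1\prod_{j\geq2}(1-p_j/p_1)$ survives. A balanced SU($3$) gas keeps on average $(2+\frac{27\sqrt3}{8\pi})\ln M$ atoms, with a limit law given by $3\times3$ random matrices. For $N\geq4$ the number of survivors of a balanced gas stays bounded as $M\to\infty$.
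\end{abstract}

\maketitle

\textbf{Introduction --}
Inelastic collisions limit the lifetime of ultracold gases, but they can also entangle the atoms they leave behind. In a two-component Fermi gas, $s$-wave losses remove only singlets. The total spin is conserved, and a balanced gas of $M$ atoms is distilled into a Dicke state of about $\sqrt M$ atoms~\cite{FossFeig,Rosso21}. The usefulness of this state depends on its size.

Alkaline-earth-like atoms realize the same mechanism with $N>2$ components. An experiment with ytterbium found different final atom numbers for $N=2$ and $N=6$, and left the difference to be explained~\cite{Sponselee}. Rosso, Mazza and Biella~\cite{Eightfold} organized the SU($3$) dark states into generalized Dicke multiplets, and argued that these attract the dynamics. For weak losses they used a Gaussian approximation, which they solved for special initial conditions. In that approximation a balanced gas simply empties. Later work constructed further dark states~\cite{Nakagawa}, computed the decay of excitations above the Dicke states~\cite{Yoshida}, and used Young tableaux to study dark states under three-body losses~\cite{Marche}. To our knowledge, which Dicke multiplet is reached for $N\geq3$ has remained open.

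The closest guidance comes from classical reaction kinetics. For well-mixed annihilation of unlike particles, Ben-Naim and Krapivsky~\cite{BenNaim} used a system-size expansion to estimate the number of survivors. They found that it grows logarithmically for three species and saturates for more; see also Ref.~\cite{HWT}. These estimates are heuristic, and concern particles with a definite species label.

In this letter we solve the quantum problem for slow losses. We first reduce the master equation to a walk among the irreducible representations of SU($N$), with a controlled error and no Gaussian assumption. This proves that the Dicke states attract every initial state in this limit. We then determine where the walk ends, for imbalanced and balanced gases. The case $N=3$ turns out to be marginal, and differs from both $N=2$ and $N\geq4$. All proofs are in the Supplemental Material (SM).

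\textbf{The model --}
We set $\hbar=1$ and consider the SU($N$) Fermi-Hubbard Hamiltonian on $L$ sites,
\begin{equation}
\hat H=-J\sum_{j,\mu}\big(\hat c^\dagger_{j,\mu}\hat c_{j+1,\mu}+{\rm H.c.}\big)+U\sum_{j,\mu<\mu'}\hat n_{j,\mu}\hat n_{j,\mu'},\qquad J>0 .
\end{equation}
With $\mathsf D[X]\rho=X\rho X^\dagger-\frac12\{X^\dagger X,\rho\}$ and $\hat n_j=\sum_\mu\hat n_{j,\mu}$, the state obeys
\begin{equation}\label{ME}
\dot\rho=-i[\hat H,\rho]+\gamma\sum_{j,\mu<\mu'}\mathsf D[\hat c_{j,\mu}\hat c_{j,\mu'}]\rho+\kappa\sum_j\mathsf D[\hat n_j]\rho .
\end{equation}
For $\kappa=0$ this is the model of Ref.~\cite{Eightfold}. The last term describes spin-independent noise.

The Fock space splits into sectors labelled by Young diagrams $\lambda=(\lambda_1\geq\dots\geq\lambda_N\geq0)$. The number of boxes is the atom number $n$, and the shape gives the SU($N$) representation. We write $\hat P_\lambda$ for the projector on a sector and $p_\lambda(t)=\tr[\rho(t)\hat P_\lambda]$. Generalized Dicke states are those of the one-row diagrams, among which we count the empty one.

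\textbf{Equations of motion for the Young diagram --}
A loss removes an antisymmetric pair of spins, hence two boxes from different rows $i<j$. Let $e_i$ be the unit vectors and define
\begin{equation}\label{rates}
\ell_i=\lambda_i+N-i,\qquad \Delta(\ell)=\prod_{i<j}(\ell_i-\ell_j),\qquad
r_{ij}(\lambda)=\ell_i\ell_j\,\frac{\Delta(\ell-e_i-e_j)}{\Delta(\ell)} .
\end{equation}
The rate $r_{ij}$ vanishes when $\lambda-e_i-e_j$ is not a diagram. The total rate is (SM~I)
\begin{equation}\label{R}
R(\lambda)=\sum_{i<j}r_{ij}=\sum_{i<j}\lambda_i\lambda_j+\sum_i(i-1)\lambda_i ,
\end{equation}
which is zero only for one-row diagrams.

The ratio of Vandermonde determinants in Eq.~\eqref{rates} is the ratio of the dimensions of the final and initial multiplets, as for other walks on the representations of SU($N$)~\cite{Biane}. In SU($3$) a multiplet $(p,q)$ moves to $(p,q-1)$, $(p-1,q+1)$ or $(p+1,q)$. For example, four atoms with $\lambda=(2,1,1)$ have $r_{12}=0$ and $r_{13}=r_{23}=4$. They end in the vacuum or in the Dicke sextet with equal probability.

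We call \emph{loss walk} a random sequence of diagrams that stops at the first one-row diagram and whose next step, given its past, is $\lambda\to\lambda-e_i-e_j$ with probability
\begin{equation}\label{walk}
\frac{r_{ij}-w_{ij}}{R-w},\qquad 0\leq w_{ij}\leq\frac{r_{ij}}2,\qquad w=\sum_{i<j}w_{ij}\leq\frac{(N-1)n}{2}.
\end{equation}
The corrections $w_{ij}$ may depend on the past in any way. They account for atoms that share a momentum mode. The \emph{exact} loss walk has $w=0$, and is the jump sequence of the Markov chain with rates $r_{ij}$.

\begin{theorem}\label{T1}
Let the initial state be arbitrary.

(i) On a ring of odd length $L\geq3$ with $\kappa=0$, there is a loss walk with initial distribution $p_\lambda(0)$ whose final distribution $p^\infty_\lambda$ satisfies, for all $t\geq 3L\ln L/\gamma$,
\begin{equation}\label{err}
\sum_\lambda|p_\lambda(t)-p_\lambda^\infty|\leq C\Big[\frac1{L^2}+\frac{(\gamma+|U|)^2}{\gamma J}\,L^4\ln^4L\Big].
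\end{equation}
The constant $C$ depends only on $N$.

(ii) Replace the ring by any finite connected lattice, with arbitrary spin-independent hoppings and potentials, and fix any $U$ and any $\kappa>0$. As $\gamma\to0$, the difference between $p_\lambda(t)$ and the distribution of the Markov chain with rates $\gamma r_{ij}/(L+1)$ tends to zero, uniformly in $t\geq0$.
\end{theorem}

Part (i) controls the neglect of oscillating terms used in Refs.~\cite{Rosso21,Eightfold}. We take $L$ odd because pairs of total momentum $\pi$ are all degenerate on an even ring, where non-Dicke stationary states occur~\cite{Rosso21}.

\textbf{Size of the dark state --}
Let $n_\infty$ be the number of boxes at the end of a loss walk. For $N=2$ it equals the conserved quantity $\lambda_1-\lambda_2$. For $N\geq3$ we set $\beta=(N-2)/(N-1)$. We call a family of initial distributions with $M$ atoms \emph{balanced} if every moment of $(\lambda_1-\lambda_N)/M^\beta$ is bounded uniformly in $M$. The Mott incoherent state and the generalized N\'eel state of Ref.~\cite{Eightfold} are balanced, the latter when $N$ divides $L$ (SM~VI).

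\begin{theorem}\label{T2}
Let $N\geq3$ and consider any loss walks started with $M\to\infty$ boxes.

(a) If $\lambda/M\to(p_1,\dots,p_N)$ in probability, with $p_N>0$, then in probability
\begin{equation}\label{imb}
\frac{n_\infty}{M}\to p_1\prod_{j=2}^N\Big(1-\frac{p_j}{p_1}\Big).
\end{equation}

(b) If $N\geq4$ and the family is balanced, then $\sup_M\E\, n_\infty^k<\infty$ for every $k$.

(c) If $N=3$ and the family is balanced, then in distribution and with all moments
\begin{equation}\label{gue}
\frac{n_\infty}{\ln M}\to\frac12(x_1-x_2)(x_1-x_3).
\end{equation}
Here $x_1\geq x_2\geq x_3$ are the eigenvalues of a traceless Hermitian matrix $G$ with density proportional to $e^{-\tr G^2/2}$. In particular,
\begin{equation}\label{mean}
\frac{\E\, n_\infty}{\ln M}\to2+\frac{27\sqrt3}{8\pi}\simeq3.86 .
\end{equation}
\end{theorem}

Suppose that $(\gamma+|U|)^2\leq\gamma JL^{-6}$ in Theorem~\ref{T1}(i). The error~\eqref{err} is then $o(1/L)$, while $n\leq NL$. The limit laws and the statements on the mean therefore hold for the stationary atom number of Eq.~\eqref{ME} itself. The same is true in the setting of Theorem~\ref{T1}(ii), when $\gamma\to0$ is taken before $M\to\infty$.

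\textit{Imbalanced gases --}
Consider a Mott state in which every site carries the same spin density matrix, with eigenvalues $p_1\geq\dots\geq p_N>0$. Its diagram satisfies $\lambda/M\to p$ in probability~\cite{KW}, so Eq.~\eqref{imb} applies. For $N=3$ and $p_2=p_3\ll p_1$ it gives $p_1-2p_2$ to first order, which is the perturbative result of Ref.~\cite{Eightfold}.

The formula has a simple origin. Long rows approximately follow $\dot\ell_i=-\ell_i\sum_{j\neq i}\ell_j$. These are the Gaussian equations of Ref.~\cite{Eightfold}, and also the classical annihilation equations, whose constants of motion are known~\cite{BAR,HDWT}. We use them in the form
\begin{equation}\label{omega}
\Pi=\prod_i\ell_i,\qquad \omega_i=\frac{\Pi^{1/(N-1)}}{\ell_i},\qquad \zeta_i=\frac1N\sum_j\omega_j-\omega_i .
\end{equation}
Direct differentiation gives $\dot\omega_i=-\Pi^{1/(N-1)}$ for every $i$, so the vector $\zeta$ is conserved. Since $\ell_i=\prod_{j\neq i}\omega_j$, the flow ends when $\omega_1=0$, with a single row of length
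\begin{equation}\label{Phi}
\Phi(\zeta)=\prod_{j\geq2}(\zeta_1-\zeta_j)=\ell_1\prod_{j\geq2}\Big(1-\frac{\ell_j}{\ell_1}\Big).
\end{equation}

\textit{Balanced gases --}
Here the initial $\zeta$ is of order one at most, and the outcome depends on the noise of the losses. A loss that occurs when $n$ atoms are present displaces $\zeta$ by about $n^{-\beta}$. The accumulated variance $\sum_{n\leq M}n^{-2\beta}$ grows as $\ln M$ for $N=3$ and converges for $N\geq4$.

The Vandermonde factor makes $\zeta$ diffuse like the spectrum of a Hermitian matrix. For SU($3$) all eight generators thus fluctuate, whereas a classical mixture has only two population differences. This fixes the law~\eqref{gue} and the constant~\eqref{mean}.

Proposition~\ref{P} in SM~V also describes the crossover between the two cases. If the differences $\lambda_1-\lambda_j$ are all of order $\delta M$ with $\delta$ small, the number of survivors is of order $M\delta^{N-1}$. This holds as soon as $M\delta^{N-1}\gg\ln M$ for $N=3$, and $M\delta^{N-1}\gg1$ for $N\geq4$.

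\textbf{Conclusions --}
We have determined the size of the generalized Dicke state prepared by slow two-body losses. For a balanced gas, the $\sqrt M$ atoms of the SU($2$) case are replaced by $\ln M$ for SU($3$) and by a bounded number for all larger $N$. In this regime a large SU($N$) Dicke state requires an initial imbalance.

Our proofs need losses that are slow on a scale set by the system size, and the limit~\eqref{gue} is approached only logarithmically. We therefore do not claim a quantitative description of the experiment~\cite{Sponselee}. The limit $L\to\infty$ at fixed $\gamma$ and the quantum Zeno regime remain open. So does the existence of a limiting distribution for $N\geq4$.

\clearpage
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section{I. Transition rates}

Let $k,q$ label any orthonormal basis of orbitals. For $\mu<\mu'$ define
\[
\hat B_{kq}=\hat c_{k,\mu}\hat c_{q,\mu'}+\hat c_{q,\mu}\hat c_{k,\mu'}\quad(k<q),\qquad \hat B_{kk}=\hat c_{k,\mu}\hat c_{k,\mu'} .
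\]
In Secs.~I--III, sums of pair operators include a sum over $\mu<\mu'$. Set
\begin{equation}\label{K}
\mathcal K(X)=\sum_{k<q}\hat B_{kq}^\dagger X\hat B_{kq}+2\sum_k\hat B_{kk}^\dagger X\hat B_{kk}.
\end{equation}

\begin{lemma}\label{L1}
One has $\mathcal K(\hat P_\nu)=\sum_\lambda r(\lambda\to\nu)\hat P_\lambda$, where $r(\lambda\to\nu)=r_{ij}(\lambda)$ if $\nu=\lambda-e_i-e_j$ with $i<j$, and zero otherwise. Moreover, Eq.~\eqref{R} holds.
\end{lemma}

\begin{proof}
The operators $\hat B_{kq}/\sqrt2$ and $\hat B_{kk}$ remove the pairs of an orthonormal basis of ${\rm Sym}^2\mathbb C^L\otimes\Lambda^2\mathbb C^N$. In first quantization we therefore have, on $n$-atom states,
\[
\mathcal K(X)=n(n-1)\,\mathcal A\Big[\frac{1-S_{12}}2\otimes X\Big]\mathcal A .
\]
Here $\mathcal A$ is the antisymmetrizer, $S_{ab}$ exchanges the spins of atoms $a$ and $b$, and $X$ acts on atoms $3,\dots,n$.

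By Schur--Weyl duality, $\hat P_\nu$ is the central idempotent of the symmetric group $\mathfrak S_{n-2}$ associated with $\nu$, acting on the spins. For $X=\hat P_\nu$ the bracket thus belongs to the group algebra of $\mathfrak S_n$. Between two antisymmetrizers it can be replaced by its average over conjugations. This average is central, and acts in the sector $\lambda$ as the normalized trace of the bracket in the representation $\lambda$ of $\mathfrak S_n$.

Let $f^\lambda$ be the dimension of that representation. By Pieri's rule~\cite{FH}, the normalized trace is $f^\nu/f^\lambda$ if $\nu$ is obtained by removing two boxes from different rows, and zero otherwise. The Frobenius formula $f^\lambda=n!\,\Delta(\ell)/\prod_i\ell_i!$ gives $n(n-1)f^\nu/f^\lambda=r_{ij}$.

Finally, $\mathcal K(1)=\sum_{a<b}(1-S_{ab})$. The sum of all transpositions acts in the sector $\lambda$ as $\sum_i[\binom{\lambda_i}2-(i-1)\lambda_i]$, which gives Eq.~\eqref{R}.
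\end{proof}

We will also need a monotonicity property of Eq.~\eqref{ME}. For a one-row diagram, $\hat P_\lambda$ commutes with $\hat H$ and $\hat n_j$, and $\hat c_{j,\mu}\hat c_{j,\mu'}\hat P_\lambda=0$. Hence $p_\lambda(t)$ cannot decrease. For any probability distribution $p^\infty$ supported on one-row diagrams, it follows that
\begin{equation}\label{mono}
\sum_\lambda|p_\lambda(t)-p^\infty_\lambda|=2\sum_{\lambda\ \text{one-row}}\big(p^\infty_\lambda-p_\lambda(t)\big)_+\quad\text{is non-increasing in }t .
\end{equation}

\section{II. The weakly dissipative ring: proof of Theorem~\ref{T1}(i)}

\subsection{Removal of the oscillating terms}

We use the standard averaging method~\cite{Davies} and keep track of the dependence on $L$. Put $g=\gamma+|U|$ and take plane waves as orbitals. For $\alpha=\{k,q\}$,
\[
\hat c_{j,\mu}\hat c_{j,\mu'}=\frac1L\sum_\alpha e^{i(k+q)j}\hat B_\alpha .
\]
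After summing over $j$, the loss and interaction terms couple only pairs $\alpha=\{k,q\}$ and $\alpha'=\{k',q'\}$ with the same total momentum. Each such term has trace-norm operator norm at most $Cg/L$.

In the interaction picture of the hopping, which does not affect $p_\lambda$, each term oscillates at a frequency $\Omega$ with
\[
|\Omega|=8J\,\Big|\cos\frac{k+q}2\,\sin\frac{k'-k}2\,\sin\frac{k'-q}2\Big| .
\]
For odd $L$ this vanishes only if $\alpha=\alpha'$. The time average of the generator $\mathcal L(t)$ is therefore
\begin{equation}\label{sec}
\bar{\mathcal L}\rho=-i\frac UL[\hat\Gamma,\rho]+\frac\gamma L\sum_\alpha\mathsf D[\hat B_\alpha]\rho,\qquad \hat\Gamma=\sum_\alpha\hat B^\dagger_\alpha\hat B_\alpha .
\end{equation}

The map $(k,q,k')\mapsto(k+q,k'-k,k'-q)$ has determinant $2$, so it is a bijection on triples of momenta when $L$ is odd. Summing the three trigonometric factors separately gives $\sum_{\alpha\neq\alpha'}|\Omega|^{-1}\leq C(L\ln L)^3/J$. Thus $\mathcal S(t)=\int_0^t[\mathcal L(s)-\bar{\mathcal L}]ds$ satisfies
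\[
\|\mathcal S(t)\|\leq CgL^2\ln^3L/J .
\]
The real-space form of the generator gives $\|\bar{\mathcal L}\|\leq\|\mathcal L(t)\|\leq CgL$.

Let $\mathcal V(t)$ be the propagator of $\mathcal L(t)$. Duhamel's formula and an integration by parts give
\[
\mathcal V(T)-e^{T\bar{\mathcal L}}=\mathcal S(T)\mathcal V(T)+\int_0^Te^{(T-s)\bar{\mathcal L}}\big[\bar{\mathcal L}\mathcal S(s)-\mathcal S(s)\mathcal L(s)\big]\mathcal V(s)\,ds .
\]
Both propagators are trace-norm contractions. At $T=3L\ln L/\gamma$ we obtain
\begin{equation}\label{avg}
\|\mathcal V(T)-e^{T\bar{\mathcal L}}\|\leq C\,\frac{g^2}{\gamma J}\,L^4\ln^4L .
\end{equation}

\subsection{The averaged dynamics is a loss walk}

The generator~\eqref{sec} commutes with global U($N$) rotations. We may therefore average the initial state over them without changing $p_\lambda(t)$. Resolve the jumps according to the new diagram only, summing over $\alpha$ and $\mu<\mu'$. All conditional states are then rotation invariant, and so commute with every $\hat P_\lambda$. This unravels Eq.~\eqref{sec} into a random sequence of diagrams.

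By Lemma~\ref{L1}, the jump from $\lambda$ to $\nu=\lambda-e_i-e_j$ has the rate operator $(\gamma/L)\hat\Gamma_{ij}$, where
\[
\hat\Gamma_{ij}=r_{ij}\hat P_\lambda-\hat W_{ij},\qquad \hat W_{ij}=\hat P_\lambda\sum_k\hat B^\dagger_{kk}\hat P_\nu\hat B_{kk}\hat P_\lambda .
\]
Both sums in Eq.~\eqref{K} are positive for $X=\hat P_\nu$, so $0\leq\hat W_{ij}\leq r_{ij}/2$. If $\hat m_k\leq N$ is the occupation of mode $k$, then
\[
\sum_{i<j}\hat W_{ij}=\sum_k\binom{\hat m_k}2\hat P_\lambda\leq\frac{(N-1)n}2 .
\]
In particular $\hat\Gamma\geq R/2$, so another jump occurs almost surely unless $\lambda$ has one row.

Given the previous diagrams, let $\tilde\rho$ be the unnormalized conditional state integrated over the waiting time. The next step has probability $\tr(\hat\Gamma_{ij}\tilde\rho)/\tr(\hat\Gamma\tilde\rho)$. This is Eq.~\eqref{walk} with $w_{ij}=\tr(\hat W_{ij}\tilde\rho)/\tr\tilde\rho$.

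It remains to bound the duration of the walk. Each jump lowers $Y=n-\lambda_1$ by at least one, and Eq.~\eqref{R} gives $R\geq(\lambda_1+1)Y\geq2Y$. Hence $d\,\E Y/dt\leq-(\gamma/L)\,\E Y$. The walk is unfinished at time $T$ with probability at most $NLe^{-\gamma T/L}=N/L^2$. Together with Eq.~\eqref{avg}, this proves Eq.~\eqref{err} at $t=T$. Equation~\eqref{mono} extends it to all later times. \hfill$\square$

\section{III. General lattices with dephasing: proof of Theorem~\ref{T1}(ii)}

Write the generator as $\mathcal L_0+\gamma\mathcal L_1$, where $\mathcal L_1$ contains the losses. In the Hilbert--Schmidt product,
\[
{\rm Re}\langle X,\mathcal L_0X\rangle=-\frac\kappa2\sum_j\|[\hat n_j,X]\|^2 .
\]
Thus $\mathcal L_0$ and $\mathcal L_0^\dagger$ have the same kernel, made of the operators that commute with $\hat H$ and all $\hat n_j$.

Let $\hat E_{ij}=\sum_\mu\hat c^\dagger_{i,\mu}\hat c_{j,\mu}$. On a bond $(i,j)$, the commutators $[\hat n_i,[\hat n_j,\hat H]]$ and $[\hat n_i,[\hat n_i,[\hat n_j,\hat H]]]$ span $\hat E_{ij}$ and $\hat E_{ji}$. Since the lattice is connected, an element of the kernel commutes with every $\hat E_{ij}$. The converse holds because $\hat H$ is a polynomial in these operators. The orthogonal projector $\mathcal T$ on the kernel is therefore the Haar average over the group U($L$) of orbital rotations.

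The representation ${\rm Sym}^2\mathbb C^L$ is irreducible and has dimension $L(L+1)/2$. Averaging the $L$ on-site pairs over U($L$) and using Lemma~\ref{L1}, we find
\[
\mathcal T\mathcal L_1^\dagger\hat P_\nu=\frac{\mathcal K(\hat P_\nu)-R(\nu)\hat P_\nu}{L+1}.
\]
The range of $\mathcal L_0^\dagger$ is the orthogonal complement of the kernel. Hence $(1-\mathcal T)\mathcal L_1^\dagger\hat P_\nu=\mathcal L_0^\dagger\hat X_\nu$ for some $\hat X_\nu$ independent of $\gamma$. Since $\mathcal L_0^\dagger\hat P_\nu=0$,
\[
\frac d{dt}\big(p_\nu-\gamma\langle\hat X_\nu\rangle_t\big)=\frac{\gamma}{L+1}\Big[\sum_\lambda r(\lambda\to\nu)p_\lambda-R(\nu)p_\nu\Big]-\gamma^2\langle\mathcal L_1^\dagger\hat X_\nu\rangle_t .
\]
By Gronwall's inequality, $p(t)$ is within $O(\gamma)$ of the Markov chain on any bounded interval of $\gamma t$. Choose the interval so long that the chain is absorbed with probability close to one. Equation~\eqref{mono} then controls all later times. \hfill$\square$

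\section{IV. Drift of the slow variables}

From now on $N\geq3$, so that $\beta\geq1/2$. Write $\ell_i=u+y_i$ with $\sum_iy_i=0$. Each step lowers $u$ by $2/N$. Fix $0<\varepsilon\leq1/2$ and define the region
\[
\mathcal C=\{\ell_N\geq\varepsilon\ell_1,\ u\geq u_*\},\qquad u_*=4/\varepsilon .
\]
Constants may now depend on $N$, $\varepsilon$ and the polynomial $F$ below, but not on $M$ or the $w_{ij}$.

In $\mathcal C$, and one step away from it, all $\ell_i$ are comparable to $u$. They are distinct integers, so $c\leq|y|\leq Cu$. From $\zeta_i-\zeta_j=\Pi^{1/(N-1)}(\ell_i-\ell_j)/(\ell_i\ell_j)$ and Taylor's formula,
\begin{equation}\label{basic}
|\zeta|\asymp u^{-\beta}|y|,\qquad \zeta=u^{-\beta}y+O(u^{-\beta-1}|y|^2).
\end{equation}
One step changes $\zeta$ by $O(u^{-\beta})$, because $\zeta$ is homogeneous of degree $1-\beta$. In $\mathcal C$ we also have $R\geq\varepsilon^2u^2$ and $R=\binom N2u^2[1+O(|y|/u)]$.

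For a symmetric polynomial $F$ on the hyperplane $\sum_iy_i=0$, let $\nabla_R^2F=\Delta^{-1}\nabla^2(\Delta F)$. This is again a symmetric polynomial. The operator $\nabla_R^2$ is the Laplacian on traceless Hermitian matrices, with norm $(\tr X^2)^{1/2}$, restricted to functions of the eigenvalues~\cite{HC}.

\begin{lemma}\label{L2}
Let $F$ be symmetric and homogeneous of degree $d\geq2$, and put $c_N=(N-2)/[N(N-1)]$. One step $\zeta\to\zeta'$ of a loss walk from a point of $\mathcal C$ satisfies
\[
\E[F(\zeta')-F(\zeta)\,|\,{\rm past}]=c_Nu^{-2\beta}\,\nabla_R^2F(\zeta)+O\big(u^{-1-\beta}(1+|\zeta|)^{d-1}\big).
\]
\end{lemma}

\begin{proof}
The $w_{ij}$ change the step probabilities by at most $2w/R=O(1/u)$ in total. A step changes $F(\zeta)$ by $O(u^{-\beta}|\zeta|^{d-1})$. Their effect is thus within the error term, and we may take $w=0$.

Since $\omega_i=\Pi^{-\beta}\prod_{j\neq i}\ell_j$, we can write $F(\zeta)=\Pi^{-\beta d}Q(\ell)$. Here $Q$ is a symmetric homogeneous polynomial of degree $h+d$, with $h=(N-2)d$. As a polynomial in $u$ and $y$,
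\[
Q=u^hF(y)+(\text{terms of degree}>d\text{ in }y).
\]
For $\ell'=\ell-e_i-e_j$ we have
\[
\ell_i\ell_j(\Pi'/\Pi)^{-\beta d}=\ell_i\ell_j+\beta d(\ell_i+\ell_j)+O(1),\qquad 0\leq\frac{\Delta(\ell')}{\Delta(\ell)}\leq4^{N-2},\qquad Q(\ell')=O(u^h|y|^d).
\]
It follows that
\begin{equation}\label{RZ}
R\;\E[F(\zeta')-F(\zeta)]=\Pi^{-\beta d}\big[Z+O(u^h|y|^d)\big],
\end{equation}
where
\[
Z=\frac1{\Delta(\ell)}\sum_{i<j}\Delta(\ell')\Big\{\big[\ell_i\ell_j+\beta d(\ell_i+\ell_j)\big]Q(\ell')-\ell_i\ell_jQ(\ell)\Big\}.
\]
The sum is an antisymmetric polynomial in $\ell$. Hence $Z$ is a polynomial, and there is no singularity when two rows are close.

Let $\partial_{ij}=\partial_{\ell_i}+\partial_{\ell_j}$. By Taylor's formula $Z=\sum_{m\geq1}Z_m$, where the component of degree $h+d+2-m$ is
\[
Z_m=\frac1\Delta\sum_{i<j}\Big\{\ell_i\ell_j\frac{(-\partial_{ij})^m(\Delta Q)-Q(-\partial_{ij})^m\Delta}{m!}+\beta d(\ell_i+\ell_j)\frac{(-\partial_{ij})^{m-1}(\Delta Q)}{(m-1)!}\Big\}.
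\]
The first component is
\[
Z_1=-\sum_{i<j}\ell_i\ell_j\partial_{ij}Q+\beta d(N-1)Q\sum_i\ell_i .
\]
It equals $\Pi^{\beta d}$ times the derivative of $F(\zeta)$ along the flow $\dot\ell_i=-\ell_i\sum_{j\neq i}\ell_j$. Since this flow conserves $\zeta$, we have $Z_1=0$.

Each derivative lowers the degree in $y$ by at most one, and $\Delta$ is homogeneous in $y$. Every monomial of $Z_m$ thus has degree at least $d-m$ in $y$. This gives $Z_m=O(u^{h+2}|y|^{d-3})$ for $3\leq m\leq d$, and $Z_m=O(u^{h+1})$ for $m>d$.

In $Z_2$, the terms of degree $d-2$ in $y$ are obtained by replacing $\ell_i\ell_j$ with $u^2$ and $Q$ with $u^hF(y)$, and letting both derivatives act on $y$. For $\sum_i\xi_i=0$ one has $\sum_{i<j}(\xi_i+\xi_j)^2=(N-2)|\xi|^2$, so these derivatives add up to $(N-2)\nabla^2$. Using $\nabla^2\Delta=0$, we obtain
\[
Z=\frac{N-2}2\,u^{h+2}\,\nabla_R^2F(y)+O\big(u^{h+1}|y|^{d-1}+u^{h+2}|y|^{d-3}\big).
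\]
The last term is absent for $d=2$.

Insert this in Eq.~\eqref{RZ}, and use $u^h\Pi^{-\beta d}=u^{-\beta d}[1+O(|y|/u)]$ together with Eq.~\eqref{basic}. The drift becomes
\[
c_Nu^{-2\beta}\nabla_R^2F(\zeta)+O\big(u^{-1-\beta}|\zeta|^{d-1}+u^{-3\beta}|\zeta|^{d-3}\big),
\]
again without the last term for $d=2$. The lemma follows from $3\beta\geq1+\beta$.
\end{proof}

\section{V. The final atom number}

Let $\sigma^2=\frac12\ln M$ for $N=3$ and $\sigma=0$ for $N\geq4$. For an initial diagram with slow variables $\zeta^0$, set $b=1+\sigma+|\zeta^0|$. Let $G$ be a traceless Hermitian $N\times N$ matrix with density proportional to $e^{-\tr G^2/2}$.

\begin{proposition}\label{P}
Fix $\theta>0$ and consider loss walks started from diagrams with $M$ boxes and $\lambda_N\geq\theta M$. For large $M$,
\[
\E\,n_\infty^k\leq C\,b^{(N-1)k},
\]
where $C$ depends only on $N$, $\theta$ and $k$. Suppose that along a sequence $b\to\infty$, $\zeta^0/b\to a$ and $\sigma/b\to s$. Then $n_\infty/b^{N-1}$ converges in distribution to $\Phi(x)$, where $x_1\geq\dots\geq x_N$ are the eigenvalues of ${\rm diag}(a)+sG$.
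\end{proposition}

\begin{proof}
Take $\varepsilon\leq\theta/2$, so that the walk starts in $\mathcal C$ for large $M$. Let $\tau$ be the first step at which it is outside $\mathcal C$, and let $\zeta^k$ be the value of $\zeta$ at step $\min(k,\tau)$. Put $u_k=u_0-2k/N$, and let $K$ be the first index with $u_K<u_*$. Then $\tau\leq K$. Define
\[
v_k=2c_N\sum_{j<k}u_j^{-2\beta},\qquad\text{so that}\qquad v_K=\sigma^2+O(1).
\]
For $N=3$ this uses $c_3=1/6$ and $2\beta=1$. For $N\geq4$ it uses $2\beta>1$.

\textit{Step 1: the end of the walk.}
At step $\tau$, either $\ell_1\leq Nu_*$, or $\omega_1/\omega_N=\ell_N/\ell_1<\varepsilon$. In the second case $\omega_N\leq2(\omega_N-\omega_1)\leq3|\zeta^K|$. Since $\ell_i=\prod_{j\neq i}\omega_j$, in both cases
\begin{equation}\label{exit}
\ell_1\leq Nu_*+(3|\zeta^K|)^{N-1},\qquad \ell_2\leq Nu_*+\varepsilon(3|\zeta^K|)^{N-1}.
\end{equation}
Every later step removes at most one box from the first row and at least one from the other rows. Therefore $\lambda_1-\sum_{j\geq2}\lambda_j\leq n_\infty\leq\lambda_1$, with $\lambda$ evaluated at step $\tau$. By Eq.~\eqref{Phi}, we also have $\ell_1-\sum_{j\geq2}\ell_j\leq\Phi(\zeta^K)\leq\ell_1$. Hence
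\begin{equation}\label{end}
n_\infty\leq C(1+|\zeta^K|)^{N-1},\qquad |n_\infty-\Phi(\zeta^K)|\leq(N-1)\,\varepsilon\,(3|\zeta^K|)^{N-1}+C .
\end{equation}

\textit{Step 2: moment bounds.}
Let $m_d=\max_k\E(1+|\zeta^k|)^d$. Sum Lemma~\ref{L2} over the steps, with $F=|\zeta|^d$ and $d$ even. Since $\sum_ju_j^{-1-\beta}\leq C$ and $v_K\leq Cb^2$, H\"older's inequality gives
\[
m_d\leq C\big(b^d+b^2m_d^{(d-2)/d}+m_d^{(d-1)/d}\big).
\]
Thus $m_d\leq Cb^d$ for even $d$, and by H\"older for all $d$. With Eq.~\eqref{end} and $\varepsilon=\theta/2$, this proves the first claim.

\textit{Step 3: Gaussian moments.}
We show that for every $F$ as in Lemma~\ref{L2}, uniformly in $k\leq K$,
\begin{equation}\label{heat}
\E F(\zeta^k)=\big(e^{v_k\nabla_R^2/2}F\big)(\zeta^0)+O(b^{d-1}).
\end{equation}
Lemma~\ref{L2} and Step~2 give
\[
\E F(\zeta^k)=F(\zeta^0)+\frac12\sum_{j<k}(v_{j+1}-v_j)\,\E\big[\nabla_R^2F(\zeta^j)\mathbf 1_{j<\tau}\big]+O(b^{d-1}).
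\]
By Eq.~\eqref{exit},
\[
\sum_{\tau\leq j<K}u_j^{-2\beta}\leq C\ln(2+u_\tau)\leq C(1+|\zeta^K|).
\]
Dropping the indicator therefore costs at most $Cm_{d-1}=O(b^{d-1})$.

For $d=2$ the polynomial $\nabla_R^2F$ is constant. For $d=3$ it vanishes, since there is no symmetric linear form on the hyperplane. In both cases Eq.~\eqref{heat} follows.

For $d\geq4$ we argue by induction and apply Eq.~\eqref{heat} to $\nabla_R^2F$, with a total error $v_KO(b^{d-3})=O(b^{d-1})$. What remains is a Riemann sum for
\[
\frac12\int_0^{v_k}\big(e^{v\nabla_R^2/2}\nabla_R^2F\big)(\zeta^0)\,dv .
\]
Its error is $O(b^{d-4})$, because $\sum_j(v_{j+1}-v_j)^2\leq C$. This proves Eq.~\eqref{heat}.

\textit{Step 4: the limit.}
Since $\nabla_R^2$ is the matrix Laplacian, $(e^{v\nabla_R^2/2}F)(\zeta^0)$ is the mean of $F$ over the eigenvalues of ${\rm diag}(\zeta^0)+\sqrt v\,G$. Dividing Eq.~\eqref{heat} by $b^d$ gives $\E F(\zeta^K/b)\to\E F(x)$ for every symmetric polynomial $F$.

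After a uniformly random permutation of the coordinates, this is convergence of all mixed moments. The limit has Gaussian tails, so it is determined by its moments. Hence $\zeta^K/b\to x$ in distribution for each fixed $\varepsilon$. The law of $x$ does not depend on $\varepsilon$. Dividing the second bound in Eq.~\eqref{end} by $b^{N-1}$, taking the limit along the sequence and then letting $\varepsilon\to0$ proves the second claim.
\end{proof}

\section{VI. Proof of Theorem~\ref{T2} and balanced product states}

Proposition~\ref{P} holds for every sequence of initial diagrams and every choice of the $w_{ij}$. We can therefore apply it after conditioning on a random initial diagram.

\textit{Part (a).} If $p$ is uniform, then $b^{N-1}=o(M)$ and the moment bound gives $n_\infty/M\to0$. Otherwise $b\asymp M^{1/(N-1)}$ and $s=0$, so $n_\infty=\Phi(\zeta^0)+o(M)$ in probability. Equation~\eqref{Phi} gives Eq.~\eqref{imb}.

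\textit{Parts (b) and (c).} For a balanced family, the event $\lambda_N<M/(2N)$ has probability smaller than any inverse power of $M$. As $n_\infty\leq M$, it does not contribute to any moment in the limit. Outside this event, Eq.~\eqref{basic} gives $|\zeta^0|\leq C(\lambda_1-\lambda_N+N)/M^\beta$, whose moments are bounded. This proves (b).

For $N=3$ we have $b/\sigma\to1$ in probability, with bounded moments. Proposition~\ref{P} with $a=0$ and $s=1$ gives Eq.~\eqref{gue} in distribution. Its moment bound gives uniform integrability, hence convergence of all moments.

To compute the mean, write
\[
x_j=\sqrt{2/3}\;\varrho\cos\Big(\vartheta-\frac{2\pi(j-1)}3\Big),\qquad 0\leq\vartheta\leq\frac\pi3 .
\]
The eigenvalue density is proportional to $\Delta(x)^2e^{-|x|^2/2}$. Thus $\varrho^2$ is a $\chi^2$ variable with eight degrees of freedom, and $\vartheta$ is independent of it with density $(6/\pi)\sin^23\vartheta$. Moreover,
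\[
(x_1-x_2)(x_1-x_3)=\varrho^2\Big(\frac12+\cos2\vartheta\Big),\qquad \E\cos2\vartheta=\frac{27\sqrt3}{32\pi}.
\]
Since $\E\varrho^2=8$, Eq.~\eqref{mean} follows. \hfill$\square$

\textit{Balanced product states.}
Consider a product state with one atom per site in which all traceless generators $\hat\Lambda_a$ of SU($N$) have zero mean. This includes the Mott incoherent state, whose $\sqrt M$ fluctuations are well known~\cite{Kuperberg}, and the generalized N\'eel state when $N$ divides $L$.

With orthonormal one-body generators, the Casimir operator $\sum_a\hat\Lambda_a^2$ takes in the sector $\lambda$ the value
\[
\sum_i\Big(\lambda_i-\frac MN\Big)^2+\sum_i(N+1-2i)\lambda_i\ \geq\ \frac{(\lambda_1-\lambda_N)^2}2 .
\]
Each $\hat\Lambda_a$ is a sum of bounded single-site operators, which we may take to have zero mean. In the expansion of $\langle(\sum_a\hat\Lambda_a^2)^k\rangle$, every term in which some site appears only once vanishes. At most $C_kM^k$ terms remain. Hence $\E(\lambda_1-\lambda_N)^{2k}\leq C_k'M^k$, and the family is balanced because $\beta\geq1/2$.

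\end{document}
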